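\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\cE{\mathcal{E}}
\def\up#1{^{\langle #1\rangle}}

\begin{document}

\title{The multiplicities of cyclotomic Cohen-Macaulay algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the $h$-polynomial of a standard graded Cohen-Macaulay
algebra is a product of cyclotomic polynomials. We prove that if the
multiplicity is a product of two primes then it is the $h$-polynomial of
a complete intersection. This settles the two-prime case of a
classification problem of Higashitani and Yanagida. The conclusion also
holds for almost all products of three primes. It fails for almost all
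products of $n$ primes for each $n\geq5$, and for every multiplicity with
at least 37 prime factors.
\end{abstract}

\maketitle

The Hilbert series of a standard graded algebra $R$ over a field has the
form $h(t)/(1-t)^{\dim R}$. The numerator is the ``$h$-polynomial'' of
$R$, and $e=h(1)$ is the multiplicity. When $R$ is a complete
intersection, $h$ is a product of polynomials
\[
[m]=1+t+\cdots+t^{m-1}\,,
\]
and such a product is said to be {\em of type CI}. All of its roots are
roots of unity. An algebra whose $h$-polynomial has this weaker property
is called {\em cyclotomic}.

It is natural to ask how far a cyclotomic algebra can be from a complete
intersection. Richard Stanley \cite[Example 3.9]{stanley} gave a
Gorenstein domain that has the Hilbert series of a complete intersection
without being one. On the other hand, Borz\`i and D'Al\`i
\cite{borzi-dali} proved that cyclotomic Koszul algebras are complete
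intersections, and Ciolan, Garc\'ia-S\'anchez and Moree \cite{cgm} have
conjectured the same for numerical semigroup rings.

There is also a purely numerical version of the question, taken up by
Higashitani and Ueyama \cite{higashitani-ueyama}: for which multiplicities
must a cyclotomic $h$-polynomial be of type CI? The Cohen-Macaulay case
was studied by Higashitani and Yanagida \cite{higashitani-yanagida}. Write
$\cE$ for the set of multiplicities of cyclotomic Cohen-Macaulay algebras
whose $h$-polynomial is {\em not} of type CI. They construct families of
elements of $\cE$, show that its least odd element is 105, and prove that
it does not contain $2p$, $4p$ or $6p$ for an odd prime $p$. When one
prime factor is fixed and the other is sufficiently large they reduce the
problem to finitely many cases. These cases depend on the fixed prime, and
they point out that a classification seems to call for a more uniform
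method.

In this paper we give such a method. Our first main result, Theorem
\ref{two-primes}, is that
\[
pq\notin\cE\quad\text{for all primes $p$ and $q$, equal or not}\,.
\]
Since $105\in\cE$, this does not extend to all products of three primes.
But we show in Theorem \ref{three-primes} that $pqr\notin\cE$ when $q>p^2$
and $r>4pq$.

Our second main result, Theorem \ref{many-primes}, goes in the other
direction: $\cE$ contains {\em every} integer with at least 37 prime
factors, and every even integer with at least 9. (Prime factors are always
counted with multiplicity.) No condition is placed on the sizes of the
primes. In particular $\cE$ has density one.

These theorems fall short of a complete description of $\cE$. They confine
the problem to integers with between 3 and 36 prime factors, and for each
$n\neq4$ they decide it for almost all integers with $n$ prime factors.

In \S1 we recall Macaulay's theorem and draw some consequences from it.
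\S2 shows that a long palindromic $h$-vector has a plateau, and studies
the symmetries that roots of unity impose on its ends. The two exclusion
theorems are deduced in \S3. We then turn to examples. \S4 gives a
criterion for a polynomial to be an $h$-polynomial, by comparison with
Hilbert functions of curves, and \S5 applies it.

\section{Macaulay's theorem}

Let $j\geq1$. Each positive integer $x$ has a unique expression
\[
x=\binom{x_j}{j}+\binom{x_{j-1}}{j-1}+\cdots+\binom{x_i}{i}\,,\quad
x_j>x_{j-1}>\cdots>x_i\geq i\geq1\,,
\]
and one writes $x\up j$ for the integer obtained by adding 1 to both
entries of each binomial coefficient. Set $0\up j=0$. We call a polynomial
$h=\sum h_jt^j$ with nonnegative integer coefficients an
{\em O-polynomial} if $h_0=1$ and
\begin{equation}\label{macaulay}
h_{j+1}\leq h_j\up j\quad\text{for}\quad j\geq1\,.
\end{equation}

\begin{theorem}[\cite{macaulay}, \cite{stanley},
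{\cite[\S4.2]{bruns-herzog}}]
The Hilbert function of any standard graded algebra satisfies
\eqref{macaulay}. A polynomial is the $h$-polynomial of a standard graded
Cohen-Macaulay algebra if and only if it is an O-polynomial.
\end{theorem}

If $h$ is an O-polynomial of degree $s$ then $h_j\geq1$ for
$0\leq j\leq s$. From the definition, $x\up j=x$ for $x\leq j$. The
function $x\mapsto x\up j$ is strictly increasing, because the order of
the integers is the lexicographic order of their binomial expressions
\cite[Lemma 4.2.7]{bruns-herzog}. So $x\up j-x$ is a nonnegative and
nondecreasing function of $x$. We will use this in two ways.

\begin{lemma}\label{compare}
Let $j\geq1$, and let $g$ be the Hilbert function of a standard graded
algebra. If $g_j\leq h_j$ and $h_{j+1}-h_j\leq g_{j+1}-g_j$, then
$h_{j+1}\leq h_j\up j$.
\end{lemma}
\begin{proof}
We have $h_{j+1}-h_j\leq g_j\up j-g_j\leq h_j\up j-h_j$.
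\end{proof}

\begin{lemma}\label{plane}
Let $1\leq d\leq j$. If $x\up j\geq x+d$ then $x\geq d(j+1)-\binom d2$.
\end{lemma}
\begin{proof}
The integer $y=d(j+1)-\binom d2-1$ has the binomial expression
\[
y=\sum_{i=0}^{d-2}\binom{j+1-i}{j-i}+\sum_{l=1}^{j-d+1}\binom ll\,,
\]
so $y\up j-y=d-1$. Therefore $x>y$.
\end{proof}

The bound in Lemma \ref{plane} is the familiar Hilbert function of a plane
curve of degree $d$.

Now let $h$ be a product of cyclotomic polynomials $\Phi_n$ with $n\geq2$.
It is palindromic. Since $\Phi_n(1)$ is $p$ when $n$ is a power of the
prime $p$ and is 1 otherwise, $h$ has exactly one factor $\Phi_{p^\alpha}$,
$\alpha\geq1$, for each prime factor $p$ of $h(1)$. This factor has degree
at least $p-1$.

There is also a unique expression
\begin{equation}\label{exponents}
h=\prod_{j\geq1}(1-t^j)^{\epsilon_j}
\end{equation}
with integer exponents, almost all zero. If $h$ is of type CI then
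$\epsilon_j\geq0$ for every $j\geq2$.

\section{Plateaus and reflections}

\begin{lemma}\label{plateau}
Let $h$ be a palindromic O-polynomial of degree $s$. Then either
$h_j\geq j+1$ for all $0\leq j\leq s/2$, or there are an integer $c$ with
$1\leq c\leq s/2$ and integers
\begin{equation}\label{ballot}
0=a_1\leq a_2\leq\cdots\leq a_c\,,\quad a_l\leq l-1\,,
\end{equation}
such that
\begin{equation}\label{layers}
h=\sum_{l=1}^c\left(t^{a_l}+t^{a_l+1}+\cdots+t^{s-a_l}\right)\,.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the first alternative fails, and let $c$ be least such that
$h_c\leq c$. Then $1\leq c\leq s/2$. By \eqref{macaulay} and induction,
$h_j$ is nonincreasing for $j\geq c$. By symmetry it is nondecreasing for
$j\leq s-c$, and so it is constant for $c\leq j\leq s-c$. The constant
value is $c$, since $c\leq h_{c-1}\leq h_c\leq c$. For $1\leq l\leq c$ the
set of $j$ with $h_j\geq l$ is thus an interval $[a_l,s-a_l]$. It contains
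$l-1$, by the minimality of $c$.
\end{proof}

In the second case we say that $h$ has a {\em plateau of height} $c$. Then
\begin{equation}\label{difference}
(1-t)h=\sum_{l=1}^ct^{a_l}-\sum_{l=1}^ct^{s+1-a_l}\,.
\end{equation}
This polynomial has few terms, and that restricts its cyclotomic factors.

\begin{lemma}\label{sparse}
Suppose that $h$ has a plateau of height $c$. Let $u>1$ be a power of a
prime $p>c$, and assume that $\Phi_u$ divides $h$. Then $t^u-1$ divides
$(1-t)h$, and $\Phi_u^2$ does not divide $h$.
\end{lemma}
\begin{proof}
We have $\Phi_u=1+t^{u/p}+\cdots+t^{(p-1)u/p}$. So if a polynomial of
degree less than $u$ is divisible by $\Phi_u$, its list of $u$
coefficients consists of one block repeated $p$ times. Unless it is zero,
it has at least $p$ nonzero coefficients of the same sign.

Let $f=(1-t)h$. By \eqref{difference}, the remainder of $f$ modulo $t^u-1$
has at most $c$ positive and at most $c$ negative coefficients. It is
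divisible by $\Phi_u$, so it vanishes.

It follows that each exponent in \eqref{difference} is congruent modulo
$u$ to one of $a_1,\ldots,a_c$. The remainder of $tf'$ modulo $t^u-1$
therefore has at most $c$ terms. If $\Phi_u^2$ divided $h$, this remainder
would be divisible by $\Phi_u$ and would vanish too. But
$f'(1)=-h(1)\neq0$.
\end{proof}

To say that $t^u-1$ divides \eqref{difference} is to say that the multiset
of the $a_l$ is invariant modulo $u$ under the reflection
$a\mapsto s+1-a$. We make this explicit when $u>c$. Let $\rho$ be the
residue of $s+1$ in $[0,u)$, and let $i$ be the number of indices $l$ with
$a_l\leq\rho$, so that $1\leq i\leq c$. The residue of $s+1-a_l$ is
$\rho-a_l\in[0,\rho]$ for $l\leq i$, and is $\rho+u-a_l\in(\rho,u)$ for
$l>i$. Each $a_l$ is its own residue. Arranging both lists in increasing
order, we find
\begin{equation}\label{reflect}
\begin{aligned}
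a_l+a_{i+1-l}&=\rho&&\text{for}\quad1\leq l\leq i\,,\\
a_l+a_{c+i+1-l}&=\rho+u&&\text{for}\quad i<l\leq c\,.
\end{aligned}
\end{equation}
In particular $\rho=a_i$. We call $i$ the {\em break} of $u$.

If the break is $c$, the polynomial $Q=\sum t^{a_l}$ is palindromic, and
\eqref{difference} gives
\begin{equation}\label{factor}
h=[L]\,Q\,,\quad\text{where}\quad L=s+1-a_c\equiv0\pmod u\,.
\end{equation}
The key point is that two different reflections force this to happen. The
statement is in the spirit of the theorem of Fine and Wilf
\cite{fine-wilf} on words with two periods.

\begin{proposition}\label{two-reflections}
Suppose that $h$ has a plateau of height $c$, and that $t^u-1$ and $t^v-1$
both divide $(1-t)h$, where $u$ and $v$ are distinct integers greater than
$c$. Then $u$ and $v$ both have break $c$.
\end{proposition}
\begin{proof}
Let $i$ and $j$ be the breaks of $u$ and $v$. We may assume that
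$i\leq j$. Suppose that $m=j-i$ is positive. The first line of
\eqref{reflect} for $v$, with $l=i$, and the second line for $u$, with
$l=j$, read
\[
a_i+a_{m+1}=a_j\,,\qquad a_j+a_{c+1-m}=a_i+u\,.
\]
Adding these and using \eqref{ballot}, we obtain
\[
u=a_{m+1}+a_{c+1-m}\leq m+(c-m)=c\,,
\]
contrary to assumption. So $i=j$. If $i<c$, the second line of
\eqref{reflect} gives $a_i+u=a_{i+1}+a_c=a_i+v$, which is also impossible.
\end{proof}

\section{Multiplicities with few prime factors}

Here is our first main result.

\begin{theorem}\label{two-primes}
Let $p\leq q$ be primes. The $h$-polynomial of a cyclotomic standard
graded Cohen-Macaulay algebra of multiplicity $pq$ is either $[p][q]$ or
$[pq]$.
\end{theorem}
\begin{proof}
Let $h$ be the $h$-polynomial and $s$ its degree. It is divisible by a
product $\Phi_{p^\alpha}\Phi_{q^\beta}$, so $s\geq p+q-2\geq2p-2$.

Suppose first that $h_j\geq j+1$ for all $j\leq s/2$, or that $h$ has a
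plateau of height at least $p$. In either case $h_j\geq\min(j+1,p)$ for
$j\leq s/2$. So each coefficient of $h$ is at least the corresponding
coefficient of $[p][s+2-p]$, and
\[
pq=h(1)\geq p(s+2-p)\geq pq\,.
\]
Equality holds throughout, and $h=[p][q]$.

By Lemma \ref{plateau}, the only other possibility is that $h$ has a
plateau of height $c<p$. We claim that then $[pq]$ divides $h$. If $p=q$,
Lemma \ref{sparse} shows that $\alpha\neq\beta$. One of them is thus at
least 2, and the same lemma shows that $t^{p^2}-1$ divides $(1-t)h$. If
$p<q$, Lemma \ref{sparse} shows that $t^p-1$ and $t^q-1$ both divide
$(1-t)h$. By Proposition \ref{two-reflections}, \eqref{factor} holds with
$L$ divisible by both $p$ and $q$. This proves the claim.

So $s\geq pq-1$. The $s+1$ coefficients of $h$ are positive and sum to
$pq$, and hence $h=[pq]$.
\end{proof}

When there are three primes and the largest is big enough, one reflection
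suffices to split off a factor $[L]$. We can then apply Macaulay's theorem
a second time.

\begin{theorem}\label{three-primes}
Let $p$, $q$ and $r$ be primes with $q>p^2$ and $r>4pq$. The
$h$-polynomial of a cyclotomic standard graded Cohen-Macaulay algebra of
multiplicity $pqr$ is of type CI.
\end{theorem}
\begin{proof}
The degree $s$ of $h$ is at least $r-1$. If $h_j\geq j+1$ for all
$j\leq s/2$, then $h(1)\geq\lfloor(s+2)^2/4\rfloor>r^2/4>pqr$. So $h$ has
a plateau, of height $c$ say. By \eqref{ballot} and \eqref{layers},
\[
pqr\geq c(s+2-c)>cr/2\,,
\]
and so $2c<4pq<r$. By Lemma \ref{sparse}, $t^r-1$ divides $(1-t)h$. The
sum of two of the $a_l$ is less than $r$, so \eqref{reflect} shows that
the break of $r$ is $c$. Thus $h=[L]\,Q$ with $L$ divisible by $r$.

The polynomial $Q$ is a product of cyclotomic polynomials with nonnegative
coefficients, its degree $n$ is at most $c-1$, and $Q(1)=c$ divides $pq$.
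If $c$ is 1 or a prime, the bound on the degree gives $Q=[c]$.

So assume that $c=pq$. Then $Q$ is divisible by a product
$\Phi_{p^\alpha}\Phi_{q^\beta}$, and $\beta=1$ because $n<pq\leq q(q-1)$.
Since $\Phi_q$ divides $Q$, the coefficients $Q_i$ with $i$ in any one
residue class modulo $q$ sum to $p$. In particular the largest coefficient
$d$ is at most $p$.

As $Q$ is palindromic, $Q_J=d$ for some $J\geq n/2$. We have
$n\geq p+q-2\geq2p+1$, so $J-1\geq d$. Now $h_J=h_{J-1}+d$ and
$h_{J-1}=\sum_{i<J}Q_i$. Lemma \ref{plane} gives
$\sum_{i<J}Q_i\geq dJ-\binom d2$, that is,
$\sum_{i\leq J}(d-Q_i)\leq\binom d2$. By symmetry,
\begin{equation}\label{flat}
\sum_{i=0}^n(d-Q_i)\leq d(d-1)<q\,.
\end{equation}
So there is a residue class modulo $q$ in which every $Q_i$ with
$0\leq i\leq n$ equals $d$. Hence $d$ divides $p$.

If $d=1$, \eqref{flat} says that $Q=[n+1]$. If $d=p$, it says that
$n\leq p+q-2$, and since $\Phi_{p^\alpha}\Phi_q$ divides $Q$ we conclude
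that $Q=[p][q]$.
\end{proof}

\section{Comparison with curves}

Our examples will have the form $N\,[u][v]$. The polynomial $N$ will have
internal zeros, so it will not be an O-polynomial. We will instead check
\eqref{macaulay} one degree at a time, against a curve that is allowed to
vary with the degree.

An {\em order ideal} is a nonempty set of monomials, in finitely many
variables, that is closed under passage to divisors. Given a polynomial
$N=\sum N_it^i$, write
\[
S(J)=\sum_{i\leq J}N_i\,,\qquad
T(J)=\sum_{i\leq J}(J-i)N_i=\sum_{i<J}S(i)\,.
\]

\begin{definition}
Let $N$ be a palindromic polynomial of degree $n$ with nonnegative integer
coefficients and $N_0=1$. A {\em witness} for $N$ at $J$ is an order ideal
$\Gamma$ of monomials of degree at most $J$ such that
\[
|\Gamma|\geq S(J)\quad\text{and}\quad
\sum_{w\in\Gamma}(J-\deg w)\leq T(J)\,.
\]
We call $N$ {\em admissible} if it has a witness at each $J$ with
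$0\leq J\leq n$.
\end{definition}

For example, suppose that $N$ agrees through degree $J$ with
$[m_1]\cdots[m_r]$. Then the monomials $z_1^{i_1}\cdots z_r^{i_r}$ of
degree at most $J$ with all $i_l<m_l$ form a witness at $J$. We refer to
it as the ``box witness.''

\begin{proposition}\label{criterion}
Let $N$ be admissible of degree $n$, and let $u$ and $v$ be integers
greater than $n$. Then $h=N\,[u][v]$ is an O-polynomial.
\end{proposition}
\begin{proof}
The coefficients of $h$ are nonnegative and $h_0=1$. Let
$d_J=h_J-h_{J-1}$. The identity
\[
\sum_J(d_J-d_{J-1})t^J=N\,(1-t^u)(1-t^v)
\]
shows that $d_J=S(J)$ for $J\leq n$, that $d_J$ is nonincreasing for
$n\leq J<u+v$, and that $d_J=S(J-u-v)-N(1)\leq0$ for $J\geq u+v$.

Let $J\geq2$. We have to show that $h_J\leq h_{J-1}\up{J-1}$. This is
clear if $d_J\leq0$, so assume that $d=d_J$ is positive. Let $I$ be least
such that $S(I)\geq d$. By what we have just said, $I$ exists,
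$I\leq\min(J,n)$, and $d_i\geq d$ for $I\leq i\leq J$.

Take a witness at $I$, and delete maximal elements from it until exactly
$d$ monomials remain. The resulting order ideal $\Gamma$ still satisfies
$\sum_{w\in\Gamma}(I-\deg w)\leq T(I)$. It is a basis for an Artinian
quotient of a polynomial ring by a monomial ideal. Adjoining two variables
to that quotient produces a standard graded algebra with Hilbert function
\[
g_j=\sum_{w\in\Gamma}\max(0,j+1-\deg w)\,.
\]
We have $g_J-g_{J-1}=d$, and
\[
g_{J-1}=\sum_{w\in\Gamma}(J-\deg w)\leq T(I)+d(J-I)
\leq\sum_{i<J}d_i=h_{J-1}\,.
\]
Lemma \ref{compare} completes the proof.
\end{proof}

\section{Multiplicities with many prime factors}

For even multiplicities there is a simple family of admissible
polynomials.

\begin{proposition}\label{even}
Let $x,y\geq2$ and $u,v\geq2xy$ be integers. Then $2xyuv\in\cE$.
\end{proposition}
\begin{proof}
Set $n=2xy-1$, $\delta=x+y-2$ and $m=n-\delta$, and let
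\[
N=[x][y](1+t^m)\,.
\]
This is palindromic of degree $n$, and $N(1)=n+1$. For $J<m$ it has a box
witness.

Let $m\leq J\leq n$. The coefficients $N_m,\ldots,N_n$ are positive, so
\[
S(J)\leq(n+1)-(n-J)=J+1\,.
\]
By symmetry $T(n)=\binom{n+1}2$, and hence
\[
T(J)=T(n)-\sum_{i=J}^{n-1}S(i)\geq\binom{J+1}2\,.
\]
So $\{1,z,\ldots,z^J\}$ is a witness at $J$.

By Proposition \ref{criterion}, $h=N\,[u][v]$ is an O-polynomial. It is a
product of cyclotomic polynomials, with $h(1)=2xyuv$. Since
$x,y<m<u,v$, the exponent $\epsilon_m$ in \eqref{exponents} is $-1$, and
$h$ is not of type CI.
\end{proof}

For example, $x=y=2$ and $u=v=8$ give the $h$-vector that begins
\[
1,\,4,\,8,\,12,\,16,\,21,\,28,\,36,\,42,\,44,\,44,\,\ldots
\]

To reach odd multiplicities we replace $1+t^m$ by a factor whose value at
1 is 1.

\begin{proposition}\label{general}
Let $A$ be a polynomial of type CI and of degree $\delta$, and assume that
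$a=A(1)$ satisfies $a\geq243$ and $a\geq8\delta+21$. Let $b\geq a^2$ and
$u,v\geq2b$ be integers. Then $abuv\in\cE$.
\end{proposition}
\begin{proof}
Let $\nu=\lfloor a/2\rfloor+1$, so that $(a+1)/2\leq\nu\leq(a+2)/2$.
Choose the integer $k$ so that $L=b+2k$ and $Y=L-(\nu-1)/2$ satisfy
\begin{equation}\label{choice}
ab/\nu\leq Y<ab/\nu+2\,.
\end{equation}
Since $2b/(a+1)\geq a$, this gives
\[
\frac{2ab}{a+2}\leq L<2b-\frac{3a}4+2\,.
\]
The upper bound shows that $2k<b$ and $L+\delta\leq2b$. The lower bound
shows that $b\leq2k(a+2)/(a-2)$. Using $a\geq243$ and $b\geq a^2$, we
record
\begin{equation}\label{sizes}
2k<b<2.04\,k\,,\qquad k>0.49\,a^2>100\,a\,.
\end{equation}

Define
\[
B=[b](1-t^k+t^{2k})\,,\qquad N=AB\,.
\]
Then $B$ is the sum of the $t^i$ over the integers $i$ in the set
\[
E=[0,k)\cup[2k,b)\cup[b+k,L)\,.
\]
So $N$ is palindromic with nonnegative coefficients, and its degree
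$L-1+\delta$ is less than $2b$. We claim that it is admissible. For $J<2k$
it agrees through degree $J$ with $A\,[k]$, so it has a box witness. From
now on $J\geq2k$.

For real $x\geq0$ let $\sigma(x)$ be the measure of $E\cap[0,x]$, and let
\[
\tau(x)=\int_0^x\sigma(\xi)\,d\xi=\int_E\max(0,x-\xi)\,d\xi\,.
\]
The polynomial $N$ is a sum of $a$ polynomials $t^iB$ with
$0\leq i\leq\delta$, so
\[
S(J)\leq a\,\sigma(J+1)\,,\qquad T(J)\geq a\,\tau(J-\delta)\,.
\]
The set $E$ contains $[0,k)$, has measure $b$, and up to endpoints is
symmetric about $L/2$. Therefore
\begin{equation}\label{tau}
\tau(x)\geq k(x-k/2)\quad\text{and}\quad\tau(x)\geq b(x-L/2)\,.
\end{equation}

For $3\leq\mu\leq a$, consider the order ideal
\[
\Gamma(\mu,J)=\{y^iz^l:i<\mu,\ i+l\leq J\}
\]
and write $X=J+1-(\mu-1)/2$. It has $\mu X$ elements, and
\[
\sum_{w\in\Gamma(\mu,J)}(J-\deg w)=\sum_{i=0}^{\mu-1}\binom{J+1-i}2
=\frac\mu2\left(X^2-X+\frac{\mu^2-1}{12}\right)\leq\frac\mu2X^2\,,
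\]
since $X>k>a^2/12$. So it is a witness at $J$ provided that
\begin{align}
\mu X&\geq a\,\sigma(J+1)\,,\label{first}\\
\mu X^2&\leq2a\,\tau(J-\delta)\,.\label{second}
\end{align}
There are three ranges to consider.

\smallskip
\noindent{\bf(1)}
Suppose that $2k\leq J\leq3k$. Take for $\mu$ an integer between $0.53\,a$
and $0.54\,a$. By \eqref{sizes}, $1.99\,k\leq X\leq J$ and
$\sigma(J+1)\leq b-k<1.04\,k$. This gives \eqref{first}. In this range
$k(2J-k)\geq5J^2/9$, while $2k\delta\leq ka/4\leq J^2/1600$. So by
\eqref{tau}
\[
2\tau(J-\delta)\geq k(2J-k)-2k\delta\geq0.54\,J^2\,,
\]
which gives \eqref{second}.

\smallskip
\noindent{\bf(2)}
Suppose that $3k\leq J\leq L-1$. Take $\mu=\nu$. We verify both
inequalities for all real $J$ in this interval.

If $J+1\leq b+k$ then $\nu X\geq1.4\,ak>a\,\sigma(J+1)$. For
$b+k\leq J+1\leq L$, the function $\nu X-a\,\sigma(J+1)$ has slope
$\nu-a<0$, and its value at $J=L-1$ is $\nu Y-ab\geq0$. This proves
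\eqref{first}.

The derivative of $2a\,\tau(J-\delta)-\nu X^2$ with respect to $J$ is
$2(a\,\sigma(J-\delta)-\nu X)$, which is at most zero by \eqref{first}. So
it is enough to prove \eqref{second} at $J=L-1$, where $X=Y$. By
\eqref{choice}, $2\nu Y<2ab+4\nu\leq3ab$. The hypothesis
$a\geq8\delta+21$ gives $(\nu-1)/2\geq2\delta+5$. Hence
\begin{equation}\label{end}
\nu Y^2<(ab+2\nu)Y\leq ab(Y+3)\leq ab(L-2-2\delta)\,,
\end{equation}
and by \eqref{tau} the right side is at most $2a\,\tau(L-1-\delta)$.

\smallskip
\noindent{\bf(3)}
Suppose that $J\geq L$. Delete maximal elements from $\Gamma(\nu,L-1)$ to
obtain an order ideal $\Gamma$ with exactly $ab$ elements. Then
$|\Gamma|\geq S(J)$, and by \eqref{end} and \eqref{tau}
\begin{align*}
\sum_{w\in\Gamma}(J-\deg w)&\leq ab(L/2-1-\delta)+ab(J-L+1)\\
&=ab(J-\delta-L/2)\leq T(J)\,.
\end{align*}

\smallskip
Thus $N$ is admissible, and by Proposition \ref{criterion}
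\[
h=N\,[u][v]=A\,[b][u][v]\,
\frac{(1-t^k)(1-t^{6k})}{(1-t^{2k})(1-t^{3k})}
\]
is an O-polynomial. It is a product of cyclotomic polynomials, with
$h(1)=abuv$. Since $a<b<3k<u,v$, the exponent $\epsilon_{3k}$ in
\eqref{exponents} is $-1$, and $h$ is not of type CI.
\end{proof}

Assembling these constructions, we obtain our second main result.

\begin{theorem}\label{many-primes}
Let $e=p_1p_2\cdots p_n$, where $p_1\leq\cdots\leq p_n$ are primes. In
each of the following cases there is a cyclotomic standard graded
Cohen-Macaulay algebra of multiplicity $e$ whose $h$-polynomial is not of
type CI.
\begin{enumerate}
\item $e$ is even and $n\geq9$.
\item $n\geq37$.
\item $n\geq5$, $p_1\geq17$, $p_3\geq(p_1p_2)^2$ and $p_4\geq2p_3$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case apply Proposition \ref{even} with $x=p_2$, $y=p_3$,
$u=p_4p_5p_6$ and $v=p_7\cdots p_n$.

In the second case we may now assume that $e$ is odd. Let
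$A=[p_1]\cdots[p_5]$. Then $a\geq243$, and each of these five primes is at
most $a/81$, so $8\delta+21<a/2+21\leq a$. Take
\[
b=p_6\cdots p_{15}\,,\quad u=p_{16}\cdots p_{26}\,,\quad
v=p_{27}\cdots p_n\,.
\]
Then $b\geq a^2$ and $u,v\geq3b$, so Proposition \ref{general} applies.

In the third case let $A=[p_1][p_2]$. Then $a\geq289$ and
$8\delta+21\leq16p_2+5\leq a$. Apply Proposition \ref{general} with
$b=p_3$, $u=p_4$ and $v=p_5\cdots p_n$.
\end{proof}

\begin{corollary}
The set $\cE$ has density one. Within the set of integers with exactly $n$
prime factors, it has relative density zero for $n=3$ and relative density
one for each $n\geq5$.
\end{corollary}
\begin{proof}
By a theorem of Landau \cite[Theorem 437]{hardy-wright}, the number of
integers up to $x$ with exactly $n$ prime factors is asymptotic to
\[
\frac{x(\log\log x)^{n-1}}{(n-1)!\,\log x}\,.
\]
The first statement follows from this and the second case of Theorem
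\ref{many-primes}.

Fix $n\geq3$, and call $e=p_1\cdots p_n$ {\em separated} if $p_1\geq17$
and $p_{i+1}>p_i^4$ for all $i<n$. Separated integers satisfy the
hypothesis of Theorem \ref{three-primes} when $n=3$, and fall under the
third case of Theorem \ref{many-primes} when $n\geq5$. So it suffices to
show that the integers $e$ with $\sqrt x<e\leq x$ that are not separated
are negligible.

For such an $e$, either $p_1<17$, or $p_{i+1}\leq p_i^4$ for some
$i\leq n-2$, or $p_{n-1}\geq p_n^{1/4}\geq x^{1/(8n)}$. The product
$m=p_1\cdots p_{n-1}$ is at most $x^{1-1/n}$, so by Chebyshev's estimate
each $m$ arises from $O(x/(m\log x))$ values of $e$. By Mertens' estimate
$\sum_{p\leq y}1/p=\log\log y+O(1)$, the sum of $1/m$ over the $m$ in any
one of the three cases is $O((\log\log x)^{n-2})$. The total is
$O(x(\log\log x)^{n-2}/\log x)$, as required.
\end{proof}

\begin{remark}{\em
We have not tried to optimize the numbers 9 and 37. By Theorem
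\ref{three-primes}, neither can be lowered to 3. We do not know what
happens for a typical product of four primes.
}\end{remark}

\end{document}
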